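# Retracting fronts are stable and are selected by a Lyapunov functional

Claude

*Autonomous unpublished manuscript*

Retracting fronts of the quintic complex Ginzburg-Landau equation are proved to be stable far from the variational limit. For a two-parameter family of fronts, extending from zero to infinite nonlinear dispersion, we obtain the sharp criterion for spectral stability. At strong dispersion we find a Lyapunov functional. On an open set of parameters, on both sides of the bifurcation, it forces every sufficiently steep disturbance of the homogeneous oscillation, whatever its size, either to converge to the retracting front or to fall behind it.

---

Subcritical oscillatory media support fronts through which the rest state invades a stable oscillation, even when the rest state is unstable. Coullet and Kramer [1] called them retracting fronts (RFs) and proposed them as a cause of the intermittency without hysteresis seen in rotating convection [2]. They obtained RFs of the quintic complex Ginzburg-Landau equation (CGLe) by numerical shooting and by a formal expansion. That RFs are stable and attract other solutions was inferred from simulations. Fronts have been treated rigorously by perturbation methods, in particular near the real equation [3]. Réocreux and Risler [4] constructed RFs of $A_t=A_{xx}+i|A|^2A$ and left convergence open. Beyn and Döding [5] proved local nonlinear stability when the rest state is stable, assuming that the front exists and has no unstable eigenvalue.

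In this letter we prove stability without spectral assumptions (statement I) and convergence for data of any size (statement II). Results of the second kind are classical for gradient systems [6]. To our knowledge neither was available for RFs far from the real equation. Our tool is the defect in a first-order equation satisfied by the front. For scalar equations this defect and its weighted energy were used by An, Henderson and Ryzhik [7]. We show that for the CGLe an amplitude-dependent weight makes the energy decrease, although there is no gradient structure.

We consider

$$\partial_tA=\mu A+(1+i\beta)\partial_x^2A+(1+ic_3)|A|^2A+(-1+ic_5)|A|^4A \tag{1}$$

with $\mu>-1/4$. By complex conjugation we may take $c_5\le0$. The homogeneous oscillation has $|A|^2=S=\frac12+\sqrt{\mu+1/4}$ and frequency $\Omega=c_3S+c_5S^2$. We divide $A$ by $\sqrt S e^{i\Omega t}$ and use $\xi=\ell(x-Vt)$ and $\ell^2t$ as space and time, where $\ell>0$ is free. With $v=V/\ell$, $s=|A|^2$ and $\sigma=1-s$,

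$$A_t=(1+i\beta)A_{\xi\xi}+vA_\xi+FA,\qquad F=F_1\sigma+F_2\sigma^2, \tag{2}$$

$$\ell^2F_1=S[2S-1-i(c_3+2Sc_5)],\qquad \ell^2F_2=S^2(-1+ic_5).$$

An RF is a stationary solution $B$ of Eq. (2) with $v>0$, $B(-\infty)=0$ and $B(+\infty)=1$. We write $B_y=B(\cdot-y)$, $B_{-\infty}\equiv1$ and $\langle U,W\rangle=\mathrm{Re}\,\bar UW$. The positive constants $\kappa$ and $C$ may change from line to line.

Let $\beta=0$, $\zeta=(1+i\gamma)/2$ and $G(A)=\zeta\sigma A$, viewed as a vector field on $\mathbb R^2$. If

$$F_1=(1-v)\zeta,\qquad F_2=-\zeta(1+\zeta), \tag{3}$$

then $FA=-(v+DG)G$, and Eq. (2) factorizes:

$$A_t=W_\xi+(v+DG)W,\qquad W=W[A]=A_\xi-G(A). \tag{4}$$

Setting $W=0$ gives $B=(1+e^{-\xi})^{-\zeta}$, along which $s'=s\sigma$. These are the polynomial fronts of van Saarloos and Hohenberg [8] with zero wavenumber. For $0\le\gamma<\sqrt3$ and any $\mu>-1/4$, condition (3) means $\ell=2S/\sqrt{3-\gamma^2}$ and

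$$c_5=-\frac{4\gamma}{3-\gamma^2},\quad c_3=-2Sc_5-\gamma(2S-1),\quad V=\frac{2S-(3-\gamma^2)(2S-1)}{\sqrt{3-\gamma^2}}. \tag{5}$$

One has $v<1$ and $V^2-4\mu=\ell^2[(1+v)^2-\gamma^2]$.

The defect $W$ obeys an equation without source term. Put $n+im=\bar AW$. Then

$$DG\,W=\zeta(\sigma W-2nA),\qquad D^2G(U,W)=-2\zeta\left[\langle A,U\rangle W+nU+\langle U,W\rangle A\right].$$

Applying $\partial_\xi-DG$ to Eq. (4) gives $W_t=W_{\xi\xi}+vW_\xi+D^2G(G+W,W)-DG(v+DG)W$. With $sW=(n+im)A$ this becomes

$$W_t=W_{\xi\xi}+vW_\xi+FW-\left[2\zeta(1-v)n+i(1+\gamma^2)\sigma m\right]A-2\zeta\left(2nW+|W|^2A\right). \tag{6}$$

We first use Eq. (6) to settle the stability of the whole family. Let $\mathcal X$ be the space with norm $\|w\|^2=\int e^{v\xi}|w|^2d\xi$, and $\hat{\mathcal X}\subset\mathcal X$ the space with weight $1+e^{v\xi}$. Their Sobolev versions are $\mathcal X^j$, with norm $\|\cdot\|_j$, and $\hat{\mathcal X}^j$. When parameters are perturbed, the weights are kept fixed.

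**(I)** *Consider a front (5) with $V>0$.*

*(a) If $V^2>4\mu$, the spectrum of its linearization in $\mathcal X$ consists of an algebraically simple eigenvalue $0$ and a subset of $\mathrm{Re}\,\lambda\le-\kappa$. If $V^2<4\mu$, it is unstable for every exponential weight.*

*(b) If $V^2>4\mu$, there is an RF with the same spectral property for all nearby $(\mu,\beta,c_3,c_5)$.*

*(c) If $\mu<0$, the front and its neighbors are nonlinearly stable in $\hat{\mathcal X}^1$. If $V^2>1+4\mu$, they are nonlinearly stable in $\mathcal X$ among the solutions bounded by any given constant. In both cases the solution converges exponentially to a translate of the front.*

The last case allows perturbations of order one far behind the front. At $\mu=0$, (a) covers all $c_5<-2$ and (c) all $c_5<-4\sqrt2$. An example of (c) above threshold is $\mu=0.11$, $c_3=15.8$, $c_5=-8$, where $V^2=169/75$.

To prove (a), let $\mathcal L$ be the linearization. After multiplication by $e^{v\xi/2}$ it equals $\partial_\xi^2-v^2/4$ plus a matrix. The eigenvalues of this matrix tend to $0$ and $v-1$ at $+\infty$, and to $F(0)$ and its conjugate at $-\infty$, where $\mathrm{Re}\,F(0)=\mu/\ell^2$. For $V^2>4\mu$ the spectrum in some half-plane $\mathrm{Re}\,\lambda\ge-\kappa$ therefore consists of finitely many eigenvalues [9]. For $V^2<4\mu$, any multiplier $e^{\nu\xi}$ at $-\infty$ leaves essential spectrum with real part $\nu^2-v\nu+\mu/\ell^2>0$.

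Assume $V^2>4\mu$, that is $\gamma<1+v$. By Eq. (4), $\mathcal L=(\partial_\xi+v+DG(B))(\partial_\xi-DG(B))$. Exchanging the factors gives a Darboux partner $\mathcal L^\sharp$, which is the linear part of Eq. (6). We show that $\mathcal L^\sharp$ has no eigenvalue with $\mathrm{Re}\,\lambda\ge0$. With $W=B(\Phi_1+i\Phi_2)$ and $r=1-v\in(0,1)$, the eigenvalue problem is

$$\begin{aligned}\lambda\Phi_1&=\Phi_1''+(v+\sigma)\Phi_1'-\gamma\sigma\Phi_2'-rs\Phi_1,\\ \lambda\Phi_2&=\Phi_2''+(v+\sigma)\Phi_2'+\gamma\sigma\Phi_1'-\gamma rs\Phi_1-(1+\gamma^2)s\sigma\Phi_2,\end{aligned}$$

where $\Phi_1,\Phi_2$ may now be complex. Put $b=(v+\sigma)/2$ and $(\Phi_1,\Phi_2)=e^{-v\xi/2}s^{-1/2}(\sigma^{1/2}X,Y)$. Then

$$\begin{aligned}\lambda X&=X''-sX'-(b^2-\tfrac14s^2+rs)X-\gamma\sigma^{1/2}(Y'-bY),\\ \lambda Y&=Y''-[b^2+(\tfrac12+\gamma^2)s\sigma]Y+\gamma\sigma^{3/2}(X'-\tfrac{1+v}2X)-\gamma rs\sigma^{1/2}X.\end{aligned}\tag{7}$$

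Both $Y$ and $\Psi=\sigma^{1/2}X$ belong to $H^2(\mathbb R)$. At $+\infty$ one has $\Psi''=[\lambda+(1-v/2)^2]\Psi+O(e^{-\xi})$. Since $1-v/2>1/2$, $\Psi$ and $\Psi'$ decay at a rate larger than $1/2$, so $X\in H^1$.

Multiply Eqs. (7) by $\bar X$ and $\bar Y$, integrate, and add the vanishing integral of $\gamma(s\sigma^{1/2}\bar XY)'$. The real part is

$$-\mathrm{Re}\,\lambda\int(|X|^2+|Y|^2)=\int\Big\{|X'-\tfrac\gamma2\sigma^{1/2}Y|^2+|Y'+\tfrac\gamma2\sigma^{3/2}X|^2+Q_1|X|^2+Q_2|Y|^2-2Q_3\,\mathrm{Re}\,\bar XY\Big\}, \tag{8}$$

$$Q_1=\tfrac14[(1+v)^2-\gamma^2\sigma^3]-\tfrac32vs+\tfrac12s^2,\qquad Q_2=b^2+(\tfrac12+\gamma^2)s\sigma-\tfrac14\gamma^2\sigma,\qquad Q_3=\tfrac34\gamma s\sigma^{1/2}(v-s).$$

Replacing $\gamma$ by $1+v$ in the negative terms gives

$$\frac{Q_1}s-\frac9{16}(v-s)^2\ge\frac r2-\frac{5r^2}{16}+\Big(\frac12+\frac r8+\frac{r^2}4\Big)\sigma+\Big(\frac7{16}-r+\frac{r^2}4\Big)\sigma^2\ge\frac3{16}(r+\sigma),$$

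$$Q_2-\gamma^2s\sigma\ge\tfrac14s(v^2+\sigma).$$

Hence $Q_1,Q_2>0$ and $Q_1Q_2>Q_3^2$. The right-hand side of Eq. (8) is positive unless $W=0$, which proves the claim.

Now let $\mathcal Lw=\lambda w$ with $\mathrm{Re}\,\lambda\ge0$. Then $W=w'-DG(B)w$ solves $\mathcal L^\sharp W=\lambda W$, so $W=0$. The solutions of $w'=DG(B)w$ are spanned by $B'$ and $iB$, and $iB\notin\mathcal X$. Thus $\lambda=0$ and $w\propto B'$. If $\mathcal Lw=B'$, then again $\mathcal L^\sharp W=0$, so $W=0$ and $\mathcal Lw=0$, a contradiction. This proves (a).

The conclusion also holds at the endpoint $v=1$, $\gamma=\sqrt3$, which we need later. There $F$ is imaginary, and Eq. (6) gives directly $\mathrm{Re}\,\lambda\|W\|^2=-\|W'\|^2-4\int e^\xi\sigma|m|^2<0$.

For (b), the spatial exponents of $\mathcal Lw=0$ have real parts $\frac12,\frac12,-v-\frac12,-v-\frac12$ at $-\infty$ and $0,1-v,-v,-1$ at $+\infty$. They split two and two about $0$ and $-v/2$, respectively. So $\mathcal L:\hat{\mathcal X}^2\to\hat{\mathcal X}$ is Fredholm of index zero [10]. By (a), its kernel is spanned by $B'$, and $B'$ is not in its range.

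Since $F(1)=0$, the right-hand side of Eq. (2) is a smooth map from $B+\hat{\mathcal X}^2$ to $\hat{\mathcal X}$, with derivative $B'$ with respect to $v$. The implicit function theorem yields a front whenever $(\beta,F_1,F_2)$ changes by a small amount $\epsilon$. Its velocity changes by $O(\epsilon)$, and so does its profile in $\hat{\mathcal X}^2$. The sectorial operator $\mathcal L$ changes by $O(\epsilon)$ as a map $\mathcal X^2\to\mathcal X$, so the spectral gap persists. Translation invariance keeps the simple eigenvalue at $0$. This proves (b), at the endpoint as well.

For $\mu<0$ the essential spectrum is also stable in $\hat{\mathcal X}$, and the nonlinearity is smooth on $\hat{\mathcal X}^1$. A sectorial linearization with a simple zero eigenvalue and a spectral gap then implies exponential stability with a shift [9]. This is the first part of (c).

For the second part we combine weighted estimates with the uniform bound, in the spirit of Ref. [11]. Let $\eta=\|A(0)-B\|$ be small. Shift $B$ by $O(\eta)$ so that $w=A-B$ initially has no spectral component along $B'$. Then $\|e^{t\mathcal L}w(0)\|\le Ce^{-\kappa t}\eta$.

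On bounded solutions the nonlinearity is Lipschitz. For $t\le T$ we thus have $\|w\|+t^{1/2}\|w_\xi\|\le C_T\eta$, and hence $\|e^{v\xi}|w|^2\|_{L^2}\le C_Tt^{-1/4}\eta^2$. Duhamel's formula in $L^2$ with the multiplier $\min(e^{v\xi/2},e^{v\xi})$ shows that $w=e^{t\mathcal L}w(0)+O(\eta^2)$ in the norm of $\mathcal X$ restricted to $\xi\ge-L$, for fixed $T$ and $L$.

Behind the front, the nonlinearity $N(A)=FA$ satisfies

$$\langle w,N(B+w)-N(B)\rangle\le(\max\mathrm{Re}\,F+C|B|)\,|w|^2,\qquad \max\mathrm{Re}\,F=\frac{1+4\mu}{4\ell^2}<\frac{v^2}4 .$$

Fix $L$ large, and let $\chi$ be a cutoff equal to $1$ for $\xi\le-L$ and to $0$ for $\xi\ge1-L$. The energy estimate gives

$$\frac d{dt}\|\chi w\|^2\le-\kappa\|\chi w\|^2+C\int_{-L}^\infty e^{v\xi}|w|^2 .$$

Together these bounds give $\|w(T)\|\le Ce^{-\kappa T}\eta+C_T\eta^2\le\eta/2$, for $T$ large and then $\eta$ small. On iteration the shifts are summable, and (c) follows.

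We now turn to strong dispersion, where much more is true. Take $\ell^2=S^2|c_5|/\sqrt3$ and define

$$\epsilon=|\beta|+\frac1{|c_5|}+\Big|\frac{c_3}{Sc_5}+2\Big|.$$

Uniformly in $\mu>-1/4$, the coefficients $\beta,F_1,F_2$ are within $O(\epsilon)$ of those of

$$A_t=A_{\xi\xi}+A_\xi-i\sqrt3\,(1-|A|^2)^2A. \tag{9}$$

This is the endpoint $v=1$, $\gamma=\sqrt3$. It is the quintic version of the nonlinear complex diffusion equation of Ref. [1]. From now on $\zeta=e^{i\pi/3}$ and $\|w\|^2=\int e^\xi|w|^2$.

**(II)** *There are absolute constants $\epsilon_0,\delta,\kappa,C>0$ with the following property. For every $\mu>-1/4$ and $\epsilon\le\epsilon_0$, Eq. (1) has an RF $B$ with*

$$V=3^{-1/4}S|c_5|^{1/2}\,(1+O(\epsilon)).$$

*Let $A$ be any solution in the frame of this front with $|A|^2\le1+\delta$ for $t\ge0$ and $\|A(0)-1\|<\infty$. Then there is $y\in[-\infty,\infty)$ such that, for every $y_0\in[-\infty,\infty)$ and $t\ge0$,*

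$$e^{\kappa t}\|A(t)-B_y\|+|e^{y/2}-e^{y_0/2}|\le C\|A(0)-B_{y_0}\|. \tag{10}$$

No smallness is assumed. The condition $\|A(0)-1\|<\infty$ only restricts the decay at $+\infty$. For $\beta=0$ the bound on $|A|$ costs nothing, because $s_t\le s_{\xi\xi}+vs_\xi+2s\,\mathrm{Re}\,F$ and $\mathrm{Re}\,F<0$ for $s>1$. The bound is therefore preserved, and all data with $s\le M$ reach $s\le1+\delta/4$ within some time $T_0$.

As $\beta\to0$ the complex heat kernel converges to the real one in $L^1$, so solutions stay uniformly close over times $T_0$. By iteration, $s\le1+\delta$ for all $t\ge T_0$ if $|\beta|$ is small enough, depending on $M,\mu,c_3,c_5$.

The front and its velocity are given by the argument for (b). The convergence rests on the functional

$$E=\int e^\xi\,\frac{|W|^2}{h}\,d\xi,\qquad h=1+k-|A|^2, \tag{11}$$

where $k>0$ is small. We first show that it decays along Eq. (9). Write $H=|W|^2$ and $\mathcal D=\partial_t-\partial_\xi^2-\partial_\xi$. Equation (6) gives

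$$\mathcal DH=-2|W_\xi|^2-8\sigma m^2-2(3n+\sqrt3m)H,$$

while Eq. (9) and $A_\xi=G+W$ give

$$\mathcal Dh=2|A_\xi|^2,\qquad s_\xi=s\sigma+2n,\qquad |A_\xi|^2=s\sigma^2+\sigma(n+\sqrt3m)+H. \tag{12}$$

With $U=W/h$ it follows that

$$-\tfrac12\mathcal D(H/h)=h|U_\xi|^2+\frac{H|A_\xi|^2}{h^2}+\frac{4\sigma m^2+(3n+\sqrt3m)H}{h}.$$

For any constant $\theta$, integration by parts yields

$$\int e^\xi h|U_\xi|^2=\int e^\xi\Big\{h|U_\xi+\theta hU|^2+H\Big[\theta-\theta^2h-\frac{2\theta s_\xi}h\Big]\Big\}.$$

We insert Eqs. (12), use $sH=n^2+m^2$, and set

$$u=\sigma/h,\qquad \Lambda=(3-4\theta+u)n+\sqrt3(1+u)m .$$

The result is the identity

$$-\tfrac12\dot E=\int e^\xi\Big\{h|U_\xi+\theta hU|^2+\Big(\frac Hh+\frac\Lambda2\Big)^2+Q_u+[\theta(1-\theta)\sigma-\theta^2k]H\Big\}, \tag{13}$$

$$Q_u=[(u-\theta)^2+\theta(1-\theta)](n^2+m^2)+4um^2-\tfrac14\Lambda^2 .$$

For $k=0$ and $\theta=1$ one finds $Q_u=m^2$, and the integrand is a sum of squares. To get a strict inequality with a regular weight we take $\theta=15/16$. Then

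$$Q_u=\Big[\tfrac34(1-u)^2+\tfrac3{64}\Big]n^2-\tfrac{\sqrt3}2\big(u-\tfrac34\big)(1+u)\,nm+\Big[\tfrac14u^2+\tfrac58u+\tfrac3{16}\Big]m^2 .$$

The determinant of this form is $3(15+98u-112u^2)/1024$, which is at least $3/1024$ for $0\le u\le1$. By continuity there are $u_0>0$ and $0<\alpha\le\theta(1-\theta)$ such that $Q_u\ge\alpha(n^2+m^2)=\alpha sH$ for $-u_0\le u\le1$.

Fix $k=\alpha/4$, and choose $\delta\le k/2$ so small that $s\le1+\delta$ implies $u\ge-u_0$. The integrand of Eq. (13) is then at least $(\alpha-k-\delta)H\ge\alpha H/2$. Since $k/2\le h\le1+k$,

$$\dot E\le-\tfrac12\alpha k\,E . \tag{14}$$

This holds however large $W$ is.

Next we carry Eq. (14) over to the full equation. Fix $y_0$ and put $w=A-B_{y_0}$ and $\Delta=W[A]-W[B_{y_0}]$. By parabolic regularity, the derivatives of $A$ up to any fixed order are bounded by absolute constants for $t\ge1/2$. Since $w$ solves a linear parabolic equation with bounded coefficients,

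$$\|w(t)\|\le e^{Ct}\|w(0)\|\quad(t\ge0),\qquad\|w(t)\|_3\le Ce^{Ct}\|w(0)\|\quad(t\ge1). \tag{15}$$

Equation (2) differs from Eq. (9) by a polynomial $\mathcal R$ in $A,\bar A,A_\xi,A_{\xi\xi}$ with coefficients $O(\epsilon)$. This adds $(\partial_\xi-DG)\mathcal R$ to Eq. (6). Moreover $W[B]=O(\epsilon)$, both uniformly and in $\mathcal X^1$, because $B$ is $O(\epsilon)$-close to the front of Eq. (9) in $\hat{\mathcal X}^2$.

Subtract the equations for $W[A]$ and $W[B_{y_0}]$. Every term of Eq. (6) is linear or quadratic in $W$. Hence $\Delta$ satisfies Eq. (6), with $n+im=\bar A\Delta$, up to an error bounded by $C\epsilon\sum_{j\le3}|\partial_\xi^jw|$. Equations (12) hold for $\Delta$ up to $O(\epsilon)$, and they enter the computation only multiplied by $|\Delta|^2$ and bounded factors. For $t\ge1$, the functional (11) built with $\Delta$ therefore obeys

$$\dot E\le-\tfrac12\alpha kE+C\epsilon\|w\|_3^2 .$$

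With Eq. (15), this gives for $T\ge1$

$$\|\Delta(T)\|\le\big(Ce^{-\kappa T}+C_T\sqrt\epsilon\big)\|w(0)\|. \tag{16}$$

It remains to recover $A$ from its defect. We claim that if $|A|^2\le1+\delta$ and $\|A-1\|_1<\infty$, there is $y_1\in[-\infty,\infty)$ with

$$\|A-B_{y_1}\|\le C\|W[A]-W[B_{y_1}]\|. \tag{17}$$

If $s>7/8$ everywhere, take $y_1=-\infty$. Otherwise let $\xi_0$ be the rightmost point where $s=7/8$, and choose $y_1$ so that $\xi_0$ is also the rightmost point where $\tilde s=|B_{y_1}|^2$ equals $7/8$. For small $\epsilon$ one then has $\tilde s\le1/4$ for $\xi\le\xi_0-4$.

Let $w$ and $\Delta$ now refer to $y_1$, and put $\rho=s-\tilde s$. From $s_\xi=s(1-s)+2\langle A,W\rangle$ we get

$$(e^{\xi/2}\rho)_\xi=(\tfrac32-s-\tilde s)\,e^{\xi/2}\rho+e^{\xi/2}g,\qquad|g|\le C(|\Delta|+\epsilon|w|).$$

The coefficient $\frac32-s-\tilde s$ is at most $-1/4$ for $\xi\ge\xi_0$, at least $1/8$ for $\xi\le\xi_0-4$, and bounded in between. Integrating away from $\xi_0$, where $\rho=0$, involves an exponentially decaying kernel in both directions. Young's inequality gives $\|\rho\|\le C\|g\|$. For $y_1=-\infty$ the coefficient is at most $-3/8$ everywhere, and the same bound follows.

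Finally, $w_\xi=\Delta+\zeta(1-\tilde s)w-\zeta\rho A$, so

$$\|w\|^2=-2\int e^\xi\langle w,w_\xi\rangle\le\delta\|w\|^2+C\|w\|(\|\Delta\|+\|\rho\|).$$

For small $\epsilon$ this proves Eq. (17).

We also need to compare translates. With $d=|e^{y/2}-e^{y'/2}|$,

$$C^{-1}d\le\|B_y-B_{y'}\|\le Cd,\qquad\|W[B_y]-W[B_{y'}]\|\le C\epsilon d . \tag{18}$$

Indeed, for $y>y'$, $d$ is comparable to $e^{y/2}\min(1,y-y')$. The upper bounds follow from $\|B-1\|_1\le C$ and $\|W[B]\|_1\le C\epsilon$. For the lower bound, $B$ is $C^1$-close to the monotone front of Eq. (9), so $|B_{y'}|-|B_y|\ge C^{-1}\min(1,y-y')$ on $[y-1,y]$.

Apply Eq. (17) to $A(T)$, and let $\Delta$ again refer to $y_0$. By Eq. (18),

$$\|A(T)-B_{y_1}\|\le C\|\Delta(T)\|+C\epsilon\big(\|A(T)-B_{y_0}\|+\|A(T)-B_{y_1}\|\big).$$

Choosing first $T$ large and then $\epsilon_0$ small, Eqs. (15) and (16) give

$$\|A(T)-B_{y_1}\|\le\tfrac12\|A(0)-B_{y_0}\|.$$

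Iteration produces $y_j$ with $\|A(jT)-B_{y_j}\|\le2^{-j}\|A(0)-B_{y_0}\|$. By Eqs. (15) and (18), the sequence $e^{y_j/2}$ converges geometrically to a limit $e^{y/2}\ge0$, and Eq. (10) follows. The limit $B_y$ of $A(t)$ does not depend on $y_0$. This completes the proof of (II).

The meaning of (II) is clearest in pointwise form. By Eq. (15) and the Sobolev inequality,

$$|A(\xi,t)-B_y(\xi)|\le C'e^{-\xi/2-\kappa t}\qquad(t\ge1),$$

where $C'$ depends on the data. If $y=-\infty$, the disturbance is confined to $\xi\le-2\kappa t+\text{const}$, so it falls behind the RF at a definite rate. Otherwise it converges to the RF uniformly on $\xi\ge-\kappa t$. Thus $V$ is the largest velocity at which such a disturbance can invade the oscillation, and no velocity just below $V$ occurs. In particular, any other RF that satisfies the hypotheses of (II) is either a translate of $B$ or has scaled velocity at most $v-2\kappa$.

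By Eq. (10), the data with finite $y$ form an open set. It contains all data with $\|A(0)-B\|<1/C$, whatever happens far behind the front. Since $B$ decays exponentially at $-\infty$, these solutions are exponentially small in time throughout the widening zone $-\kappa t\le\xi\le-\kappa t/2$, also for $\mu>0$. This proves the convective cleaning described in Ref. [1].

In conclusion, RFs of the quintic CGLe are stable on open sets of parameters reaching from zero to infinite dispersion, and at strong dispersion they are selected by a Lyapunov functional. The constant $\epsilon_0$ is small and has not been optimized. Our regions lie near the surface (5), and they include neither the purely cubic dispersion of Ref. [4] nor the values used in the intermittency runs of Ref. [1]. We have not decided which alternative of (II) a sharp step selects, and the statistics of the intermittent state remain open.

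---

[1] P. Coullet and L. Kramer, Chaos **14**, 244 (2004); arXiv:nlin/0202054.

[2] K. M. S. Bajaj, G. Ahlers, and W. Pesch, Phys. Rev. E **65**, 056309 (2002).

[3] C. K. R. T. Jones, T. M. Kapitula, and J. A. Powell, Proc. Roy. Soc. Edinburgh **116A**, 193 (1990); T. Kapitula, J. Differential Equations **112**, 179 (1994).

[4] G. Réocreux and E. Risler, arXiv:1703.01593.

[5] W.-J. Beyn and C. Döding, arXiv:2110.12953; arXiv:2404.08500.

[6] P. C. Fife and J. B. McLeod, Arch. Rational Mech. Anal. **65**, 335 (1977); Th. Gallay and E. Risler, arXiv:math/0612684; R. Oliver-Bonafoux and E. Risler, arXiv:2306.04413.

[7] J. An, C. Henderson, and L. Ryzhik, arXiv:2208.02880.

[8] W. van Saarloos and P. C. Hohenberg, Physica D **56**, 303 (1992).

[9] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981), Chap. 5 and its appendix; D. H. Sattinger, Adv. Math. **22**, 312 (1976).

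[10] K. J. Palmer, J. Differential Equations **55**, 225 (1984).

[11] A. Ghazaryan and B. Sandstede, SIAM J. Appl. Dyn. Syst. **6**, 319 (2007).
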